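\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{hypothesis}[proposition]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\tv}[1]{\Vert #1\Vert_{TV}}
\newcommand{\tmix}{t^{(n)}_{\mathrm{mix}}}

\title[Cutoff for Cut-and-Paste Chains]{An Elementary Proof of Cutoff
for Exchangeable Cut-and-Paste Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crane and Lalley proved that exchangeable cut-and-paste chains on $n$
sites mix in $O(\log n)$ steps when the driving random matrices
contract the simplex, and that they have a cutoff when these matrices
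have an $L^p$ density. We give a short, self-contained proof of both
results, with the same cutoff constant. It follows one quantity,
Dobrushin's coefficient of the matrix product, and the only
probabilistic limit theorem it needs is the weak law of large
numbers. A variant gives cutoff for matrices with zero entries.
\end{abstract}

\maketitle

\section{Introduction}

Fix $k\geq 2$, and let $S_1,S_2,\dotsc$ be i.i.d.\ random $k\times k$
column-stochastic matrices, the \emph{paintbox sequence}. They drive a
Markov chain $\{X_m\}_{m\geq0}$ on the set $[k]^n$ of $k$-colorings of
$n$ sites. Given the paintbox sequence, the sites evolve
independently, and at step $m$ a site of color $a$ takes color $r$
with probability $S_m(r,a)$. Crane \cite{Crane} showed that the finite
restrictions of every exchangeable Feller chain on $[k]^{\mathbb N}$
have this form, and the chains are known as \emph{exchangeable Feller
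cut-and-paste} (EFCP) chains. Our purpose is to give a simple proof of
the following two theorems of Crane and Lalley \cite{CL}. Write
$Q_m=S_m\dotsb S_1$.

\begin{theorem}\label{thm:A}
If, for some $m$, the matrix $Q_m$ has no zero entry with positive
probability, then the EFCP chain on $[k]^n$ is ergodic and its mixing
time is $O(\log n)$.
\end{theorem}

\begin{theorem}\label{thm:B}
If $S_1$ has an $L^p$ density on the column-stochastic matrices for
some $p>1$, then there is a constant $0<\theta<\infty$ such that
$\tmix(\varepsilon)/\log n\to\theta$ for every $\varepsilon\in(0,1)$.
\end{theorem}

The precise versions are Theorems \ref{thm:ub} and \ref{thm:cutoff}.
They contain Theorems 5.4 and 5.7 of \cite{CL}: the first needs only
that $Q_m$ shrink the simplex to a point, and the second identifies
$\theta$ in terms of the second Lyapunov exponent.

The proofs in \cite{CL} condition on the paintbox and compare the
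spread of the columns of $Q_m$ with the sampling error $n^{-1/2}$. We
keep this plan. To carry it out, Crane and Lalley use an auxiliary
chain on the simplex, a case analysis at the boundary of the simplex,
the Furstenberg--Kesten theorem \cite{FK}, and a moment estimate for
$\log|\det S_1|$. Feng and Paguyo \cite{FP} have recently refined
Theorem~\ref{thm:B} to a Gaussian limit profile, which we do not
recover. Their Lemma 3.2 puts the sampling estimates in a short
explicit form, and our upper bound in Theorem~\ref{thm:cutoff} is
theirs, with a second moment in place of the Hellinger distance. They
take ergodicity, the form of the stationary law, the Lyapunov exponent
and the determinant estimate from \cite{CL}, and they add a central
limit theorem for strongly irreducible matrix products.

Here all of this supporting theory is replaced by elementary
properties of Dobrushin's coefficient $\tau$ \cite{Dobrushin}. We
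define the decay rate of $\tau(Q_m)$ as a supremum of expectations. It
is then positive by inspection, and the weak law of large numbers
shows that it is the typical rate. Its finiteness comes from varying a
single matrix entry. For the lower bound on the mixing time, the test
statistic is $\tau$ itself, evaluated at a matrix of observed color
frequencies. We therefore never need to know which two columns of
$Q_m$ are far apart, or what the stationary law is.

Section~\ref{sec:tv} contains two bounds for product measures,
section~\ref{sec:rm} treats the matrix products, and
section~\ref{sec:conv} completes the proofs of both theorems. No
result of \cite{CL} or \cite{FP} is used. Section~\ref{sec:zero} is a
supplement, which extends the cutoff to paintboxes with zero entries.

\section{Preliminaries: Total Variation and Product Measures}\label{sec:tv}

Throughout, \emph{stochastic} means column-stochastic, $|v|$ is the
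$\ell^1$ norm of a vector $v$, and $\Delta_k$ is the simplex of
probability vectors, with vertices $e_1,\dots,e_k$. Thus
$\tv{\mu-\nu}=\frac12|\mu-\nu|$.

Given the paintbox sequence and $X_0=x$, the law of $X_m$ is
$\bigotimes_{i=1}^n Q_me_{x_i}$. Its unconditional law $P^m(x,\cdot)$
is the expectation of this product measure. Let $\pi_n$ be any
stationary distribution (every finite chain has one), and put
\[
 d_n(m)=\max_x\tv{P^m(x,\cdot)-\pi_n},\qquad
 \tmix(\varepsilon)=\min\{m\geq1: d_n(m)<\varepsilon\}.
\]
The function $d_n$ is nonincreasing. The chain is \emph{ergodic} if
$d_n(m)\to0$ as $m\to\infty$, and then $\pi_n$ is unique. Since
$\pi_n$ is an average of the measures $P^m(y,\cdot)$, convexity gives
\begin{equation}\label{eq:W}
 d_n(m)\leq \E W_{n,m},\quad\text{where}\quad
 W_{n,m}=\max_{x,y}\Bigl\Vert\bigotimes_i Q_me_{x_i}-\bigotimes_i
 Q_me_{y_i}\Bigr\Vert_{TV}\leq1 .
\end{equation}
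So $d_n(m)\to0$ whenever $W_{n,m}\to0$ in probability. We estimate
$W_{n,m}$ by two standard inequalities.

\begin{lemma}\label{lem:prod}
Let $\mu=\bigotimes_{i=1}^n\mu_i$ and $\nu=\bigotimes_{i=1}^n\nu_i$,
where $\mu_i,\nu_i\in\Delta_k$ and $|\mu_i-\nu_i|\leq 2t$ for all $i$.
\begin{itemize}
\item[(a)] $\tv{\mu-\nu}\leq nt$.
\item[(b)] If all entries of all $\nu_i$ are at least $\eta>0$, then
$\tv{\mu-\nu}^2\leq e^{4nt^2/\eta}-1$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), change one factor at a time. For (b), by Cauchy--Schwarz,
\[
 1+|\mu-\nu|^2\leq\sum_y\frac{\mu(y)^2}{\nu(y)}
 =\prod_{i=1}^n\Bigl(1+\sum_{r}\frac{(\mu_i(r)-\nu_i(r))^2}{\nu_i(r)}\Bigr)
 \leq\Bigl(1+\frac{4t^2}{\eta}\Bigr)^n. \qedhere
\]
\end{proof}

\section{Products of random stochastic matrices}\label{sec:rm}

\subsection{Contraction of the simplex}
Let $V=\{v\in\mathbb R^k:\sum_a v_a=0\}$. For any real $k\times k$
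matrix $A$, define
\[
 \tau(A)=\max\{|Av|: v\in V,\ |v|=1\}.
\]
For stochastic $A$ this is Dobrushin's coefficient. We use four
properties.
\begin{itemize}
\item[(T1)] $\tau$ is a seminorm, it vanishes on matrices whose
columns are all equal, and $\tau(A)\leq\max_a|Ae_a|$.
\item[(T2)] $|Ae_a-Ae_b|\leq2\tau(A)$ for all $a,b$.
\item[(T3)] $\tau(AB)\leq\tau(A)\tau(B)$ if $B$ is stochastic.
\item[(T4)] $\tau(A)\leq1-k\eta$ if $A$ is stochastic with all entries
at least $\eta\geq0$.
\end{itemize}
The first two are immediate, and (T3) holds because $BV\subset V$. For
(T4), subtract $\eta$ from every entry and apply (T1). Now set
\begin{equation}\label{eq:gamma}
 Z_m=-\log\tau(Q_m)\in[0,\infty],\qquad
 \gamma=\sup_{m\geq1}\frac{\E Z_m}{m}\in[0,\infty].
\end{equation}
By definition, $\gamma>0$ as soon as $\PP\{\tau(Q_m)<1\}>0$ for some
$m$.

\subsection{The rate of decay}
The next argument is an old one for subadditive processes built from
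independent variables; compare Hammersley and Welsh \cite{HW}.

\begin{proposition}\label{prop:lln}
$Z_m/m\to\gamma$ in probability, whether $\gamma$ is finite or not.
\end{proposition}

\begin{proof}
Given $c<\gamma$, choose $\ell$ with $\E Z_\ell>c\ell$. Cut $Q_m$ into
products of $\ell$ consecutive factors and a remainder. By (T3) and
(T4), $Z_m$ is at least a sum of $\lfloor m/\ell\rfloor$ independent
copies of $Z_\ell$. The weak law of large numbers (after truncation,
if $\E Z_\ell=\infty$) gives $\PP\{Z_m\leq cm\}\to0$. This is the
assertion when $\gamma=\infty$. When $\gamma<\infty$, it shows that
the bounded variables $(\gamma-Z_m/m)^+$ tend to $0$ in probability,
hence in mean. Since $\E Z_m/m\leq\gamma$,
\[
 \E\Bigl|\frac{Z_m}m-\gamma\Bigr|
 =2\,\E\Bigl(\gamma-\frac{Z_m}m\Bigr)^{+}+\frac{\E Z_m}m-\gamma
 \leq2\,\E\Bigl(\gamma-\frac{Z_m}m\Bigr)^{+}\longrightarrow0. \qedhere
\]
\end{proof}

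\begin{remark}\label{rem:lambda}
Crane and Lalley express $\theta$ through
$\lambda_1=\lim_m\lambda_{m,1}^{1/m}$, where $\lambda_{m,1}$ is the
Euclidean operator norm of $Q_m$ on $V$. This norm is within a factor
$\sqrt k$ of $\tau(Q_m)$, so Proposition~\ref{prop:lln} identifies
their constant as $\lambda_1=e^{-\gamma}$.
\end{remark}

Let $\mathrm{Leb}$ be Lebesgue measure on the stochastic matrices,
normalized to have mass one. Under $\mathrm{Leb}$ the columns are
independent and uniform on $\Delta_k$, so each entry has density
$(k-1)(1-s)^{k-2}\leq k$ on $[0,1]$.

\begin{hypothesis}\label{hyp:density}
The law of $S_1$ has a density $f\in L^p(\mathrm{Leb})$ for some
$p>1$.
\end{hypothesis}

As in \cite[Proposition 4.9]{CL}, this hypothesis enters through
H\"older's inequality. We apply it to the image of one vector rather
than to the determinant.

\begin{proposition}\label{prop:finite}
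Under Hypothesis \ref{hyp:density}, $\gamma<\infty$.
\end{proposition}

\begin{proof}
Let $v\in V$ with $|v|=1$, and choose $a$ with $|v_a|\geq1/k$. If all
columns of $A$ but the $a$th are fixed, the condition $|(Av)_1|\leq t$
confines $A(1,a)$ to an interval of length at most $2kt$. Hence
$\mathrm{Leb}\{A:|Av|\leq t\}\leq2k^2t$. With $1/p+1/q=1$, H\"older's
inequality gives
\[
 \PP\{|S_1v|\leq t\}\leq Ct^{1/q},\qquad C=(2k^2)^{1/q}\Vert f\Vert_p .
\]
Thus $S_1v\neq0$ almost surely, and
$\E\log(1/|S_1v|)\leq\int_0^\infty Ce^{-s/q}\,ds=Cq$. The bound does
not depend on $v$, so conditionally on $S_1,\dots,S_{j-1}$ it applies
to the matrix $S_j$ and the vector $Q_{j-1}v/|Q_{j-1}v|$, where
$Q_0=I$. Therefore
\[
 \E Z_m\leq\E\log\frac1{|Q_mv|}
 =\sum_{j=1}^m\E\log\frac{|Q_{j-1}v|}{|Q_jv|}\leq Cqm. \qedhere
\]
\end{proof}

\section{Convergence to stationarity}\label{sec:conv}

\subsection{Ergodicity and logarithmic mixing}
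The hypothesis of Theorem~\ref{thm:A} implies $\gamma>0$, by (T4). So
does the hypothesis of \cite[Theorem 5.4]{CL}, that the diameter of
$Q_m(\Delta_k)$ tends to $0$ almost surely: the vectors $e_a-e_b$ span
$V$, so in that case $\tau(Q_m)\to0$. Both results are therefore
contained in the following.

\begin{theorem}\label{thm:ub}
If $\gamma>0$, the EFCP chain on $[k]^n$ is ergodic for every $n$. For
each $K>1/\gamma$ and $\varepsilon>0$, we have
$\tmix(\varepsilon)\leq K\log n$ for all large $n$.
\end{theorem}

\begin{proof}
By (T2) and Lemma~\ref{lem:prod}(a), $W_{n,m}\leq ne^{-Z_m}$. By
Proposition~\ref{prop:lln}, this tends to $0$ in probability when $n$
is fixed and $m\to\infty$, and also when $n\to\infty$ and
$m=\lfloor K\log n\rfloor$. Now apply \eqref{eq:W}.
\end{proof}

\subsection{Cutoff}
Under Hypothesis~\ref{hyp:density}, the entries of $S_1$ are almost
surely positive, and $\gamma<\infty$ by
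Proposition~\ref{prop:finite}. The next result thus contains
Theorem~\ref{thm:B} and, by Remark~\ref{rem:lambda}, the value of
$\theta$ found in \cite[Theorem 5.7]{CL}.

\begin{theorem}\label{thm:cutoff}
Suppose that all entries of $S_1$ are almost surely positive and that
$\gamma<\infty$. Then $\gamma>0$, and for every $\varepsilon\in(0,1)$,
\[
 \lim_{n\to\infty}\frac{\tmix(\varepsilon)}{\log n}
 =\theta:=\frac1{2\gamma}=-\frac1{2\log\lambda_1}.
\]
\end{theorem}

Positivity of $\gamma$ follows from (T4), so the chain is ergodic. Fix
$c>0$ and let $m=\lfloor c\log n\rfloor$. By
Proposition~\ref{prop:lln}, $Z_m/\log n\to c\gamma$ in probability, and
so, in probability,
\begin{equation}\label{eq:dichotomy}
 \sqrt n\,\tau(Q_m)\longrightarrow
 \begin{cases}0&\text{if } c>\theta,\\ \infty&\text{if } c<\theta.\end{cases}
\end{equation}
As $d_n$ is nonincreasing, it is enough to prove that $d_n(m)\to0$ in
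the first case and $d_n(m)\to1$ in the second.

\begin{proof}[Proof of the upper bound $(c>\theta)$]
Let $\eta_m>0$ be the least entry of $S_m$. The columns of
$Q_m=S_mQ_{m-1}$ are averages of the columns of $S_m$, so their
entries are at least $\eta_m$. By (T2) and Lemma~\ref{lem:prod}(b),
\[
 W_{n,m}^2\leq\exp\{4n\tau(Q_m)^2/\eta_m\}-1 .
\]
The law of $\eta_m$ does not depend on $m$, so by
\eqref{eq:dichotomy} the right side tends to $0$ in probability. Now
apply \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of the lower bound $(c<\theta)$]
Choose $k$ disjoint blocks of $N=\lfloor n/k\rfloor$ sites. For
$y\in[k]^n$, let $F(y)$ be the stochastic matrix whose $a$th column
lists the color frequencies of $y$ in block $a$. If $Y$ is a random
coloring with independent coordinates, each of the $k^2$ entries of
$F(Y)$ has variance at most $1/N$. By (T1) and Cauchy--Schwarz,
\begin{equation}\label{eq:estimate}
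 \E\bigl|\tau(F(Y))-\tau(\E F(Y))\bigr|\leq k^2/\sqrt N .
\end{equation}

Apply this to the chain, conditionally on the paintbox, from two
initial states. From a state $x$ in which block $a$ has color $a$ for
every $a$, the conditional mean of $F(X_m)$ is $Q_m$. From a
one-colored state, the conditional mean of $F(X_j)$ has equal columns,
so $\E\tau(F(X_j))\leq k^2/\sqrt N$ for every $j$; let $j\to\infty$
with $n$ fixed, and use ergodicity. The two conclusions are
\[
 \E_x\bigl|\tau(F(X_m))-\tau(Q_m)\bigr|\leq \frac{k^2}{\sqrt N},
 \qquad
 \sum_y\pi_n(y)\,\tau(F(y))\leq\frac{k^2}{\sqrt N}.
\]
For $u>0$ let $B=\{y:\sqrt N\,\tau(F(y))>u\}$. Markov's inequality,
applied to each of these bounds, gives
\begin{equation}\label{eq:lower}
 d_n(m)\geq P^m(x,B)-\pi_n(B)
 \geq\PP\{\sqrt N\,\tau(Q_m)>2u\}-\frac{2k^2}{u}.
\end{equation}
Let $n\to\infty$, using \eqref{eq:dichotomy}, and then let
$u\to\infty$.
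\end{proof}

This completes the proofs of Theorems \ref{thm:A} and \ref{thm:B}.

\section{Paintboxes with zero entries}\label{sec:zero}

When $S_1$ has zero entries, the formula $\theta=1/(2\gamma)$ can fail.

\begin{example}\label{ex:absorbing}
Let $k=2$, and let every $S_m$ have columns $(1,0)^T$ and
$(\frac12,\frac12)^T$. Then $\tau(Q_m)=2^{-m}$ and $\gamma=\log2$.
Color $1$ is absorbing, and $d_n(m)=1-(1-2^{-m})^n$. Cutoff occurs at
$\gamma^{-1}\log n$, so the constant in Theorem~\ref{thm:ub} is sharp.
\end{example}

The cutoff itself persists, however.

\begin{theorem}\label{thm:general}
For any paintbox with $0<\gamma<\infty$, there is a constant
$\theta\in[1/(2\gamma),1/\gamma]$ such that
$\tmix(\varepsilon)/\log n\to\theta$ for every $\varepsilon\in(0,1)$.
\end{theorem}

To prove this we repeat the argument in the Hellinger metric
$H(\mu,\nu)=\Vert\sqrt\mu-\sqrt\nu\Vert_2$, a familiar tool for
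product chains \cite{CK,Lacoin}. For stochastic $A$, let
$D(A)=\max_{a,b}H(Ae_a,Ae_b)$, and let $L(A)$ be the Lipschitz
constant of $A$ on $(\Delta_k,H)$. A sharper form of the following
comparison, stated for the contraction of relative entropy, is in
Ordentlich and Polyanskiy \cite{OP}.

\begin{lemma}\label{lem:DL}
$L(A)\leq1$, and $D(A)/\sqrt2\leq L(A)\leq2\sqrt k\,D(A)$.
\end{lemma}

\begin{proof}
For $\mu,\nu\in\Delta_k$ and weights $w_a\geq0$, the triangle
inequality gives
\begin{equation}\label{eq:weighted}
 \Bigl|\Bigl(\sum_aw_a\mu_a\Bigr)^{1/2}-\Bigl(\sum_aw_a\nu_a\Bigr)^{1/2}\Bigr|^2
 \leq\sum_aw_a(\sqrt{\mu_a}-\sqrt{\nu_a})^2 .
\end{equation}
Taking $w_a=A(r,a)$ and summing over $r$ shows that $L(A)\leq1$. Since
$H(e_a,e_b)\leq\sqrt2$, we have $D(A)\leq\sqrt2\,L(A)$.

Constant rows of $A$ contribute nothing to $H(A\mu,A\nu)$. Consider a
row $r$ with least entry $\alpha$ and greatest entry $\beta>\alpha$,
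and write $(A\mu)_r=\alpha+g(\mu)^2$ with
$0\leq g(\mu)\leq\sqrt{\beta-\alpha}$. By \eqref{eq:weighted} with
$w_a=A(r,a)-\alpha$, we have
$|g(\mu)-g(\nu)|\leq\sqrt{\beta-\alpha}\,H(\mu,\nu)$. On
$[0,\sqrt{\beta-\alpha}]$ the function $s\mapsto\sqrt{\alpha+s^2}$ has
slope at most $\sqrt{(\beta-\alpha)/\beta}$. So
$\mu\mapsto\sqrt{(A\mu)_r}$ has Lipschitz constant at most
\[
 (\beta-\alpha)/\sqrt\beta\leq2(\sqrt\beta-\sqrt\alpha)\leq2D(A).
\]
Summing squares over $r$ gives $L(A)\leq2\sqrt k\,D(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The proof of Proposition~\ref{prop:lln} used only that $\tau$ is
submultiplicative and at most $1$ on stochastic matrices, so it
applies to $L$. By Lemma~\ref{lem:DL}, $-m^{-1}\log D(Q_m)$ then
converges in probability to a constant $\kappa\in[0,\infty]$. Hence
\eqref{eq:dichotomy} holds with $D$ in place of $\tau$ and
$\theta=1/(2\kappa)\in[0,\infty]$.

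By Cauchy--Schwarz, total variation distance is at most $H$. The
quantity $1-H^2/2=\sum\sqrt{\mu\nu}$ is multiplicative over products,
so $H^2$ is subadditive over products. Thus
$W_{n,m}\leq\sqrt n\,D(Q_m)$, and $d_n(\lfloor c\log n\rfloor)\to0$
for $c>\theta$.

For the lower bound, let $Y$ be as in \eqref{eq:estimate}, let
$\hat\mu$ be a column of $F(Y)$, and let $\mu=\E\hat\mu$. Then
\[
 \E H(\hat\mu,\mu)^2\leq\sum_{r:\,\mu_r>0}
 \frac{\operatorname{Var}\hat\mu_r}{\mu_r}\leq\frac kN .
\]
Since $|D(A)-D(A')|\leq\sum_aH(Ae_a,A'e_a)$, inequality
\eqref{eq:estimate} holds with $D$ in place of $\tau$. Moreover, $D$
vanishes on matrices with equal columns, and the chain is ergodic by
Theorem~\ref{thm:ub}. Nothing else was used to derive
\eqref{eq:lower}, so it holds for $D$ as well as for $\tau$. It
follows that $d_n(\lfloor c\log n\rfloor)\to1$ for $0<c<\theta$, and
so $\tmix(\varepsilon)/\log n\to\theta$. Finally,
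Theorem~\ref{thm:ub} gives $\theta\leq1/\gamma$, and \eqref{eq:lower}
for $\tau$ gives $\theta\geq1/(2\gamma)$.
\end{proof}

\end{document}
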